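\documentclass[twoside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A logarithmic barrier for ancient flows]{A Logarithmic Barrier for\\ Ancient Mean Curvature Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chini and M\o{}ller that no ancient
mean curvature flow of hypersurfaces, proper in spacetime, stays inside a
wedge. Their classification of the convex hulls of sets of reach follows.

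The proof applies the elementary derivative test at a minimum point of one
explicit function. It needs no Omori-Yau principle and no comparison solution.
\end{abstract}

\maketitle

\section{Introduction}

Ancient solutions are the models for singularities of the mean curvature flow,
and they include all minimal hypersurfaces and translating solitons. Although
they are very numerous, the regions of space that can confine them are few.

For minimal surfaces this goes back to the cone theorem of Omori \cite{omori}.
Hoffman and Meeks \cite{hm} classified the convex hulls of proper minimal
submanifolds, and Borb\'ely \cite{borbely} excluded minimal surfaces from wedges
by means of the Omori-Yau maximum principle.

Chini and M\o{}ller carried Borb\'ely's method over to translating solitons
\cite{cm_trans} and then to ancient flows \cite{cm}. For the latter they extend
Ma's parabolic Omori-Yau principle \cite{ma} to an infinite time interval, using
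Hamilton's trick and a lemma on Lipschitz functions. They then apply it to a
truncated distance function from the axis of a cylinder inscribed in the wedge.

The recent related results of Alencar, Bessa and Silva Neto \cite{abs} for other
curvature flows, and of M\o{}ller, Savas-Halilaj and Smoczyk \cite{mss} in higher
codimension, also rest on Omori-Yau principles.

In this paper we replace all of these steps by one minimization. If the wedge is
given by affine inequalities $u_1\ge1$, $u_2\ge1$, we minimize
\[
\log u_1+\log u_2+\eps\,(|F|^2-t)
\]
over the flow $F$. The logarithms do two jobs: they make the function a strict
supersolution of the heat equation, and they bound both $u_1$ and $u_2$ at its
minimum. The term $-\eps t$ keeps the minimum from escaping to $t=-\infty$. No
bound on curvature, area or entropy is assumed.

The ingredients are old. The penalty $\eps|F|^2$ appears in \cite{ma} and
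\cite{cm}, and $\log u_1+\log u_2$ is, up to sign, the usual barrier of convex
optimization. That a tangent hyperplane cannot be orthogonal to two independent
vectors is also the mechanism behind the earlier proofs, and is made explicit in
\cite{mss}. The step from wedges to convex hulls is that of \cite{hm}. What we
contribute is the choice of function, which we have not seen used for this
problem.

Finally, we point out a matter of hypotheses. We take properness in the
spacetime sense, as in \cite{ma} and \cite[Theorem C]{mss}. In \cite{cm} it is
stated for each time slice, and the spacetime version is derived from this and
then used. That derivation has a gap (Remark \ref{rem_proper}). Our proof covers
every flow for which the step is valid. In the Appendix we also treat the
slicewise hypothesis, for all curves and, in any dimension, when area is locally
integrable in time. We do not decide whether slicewise properness alone suffices
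when $n\ge2$.

\section{Preliminaries}

\begin{definition}\label{def}
Let $M$ be a nonempty connected $n$-manifold without boundary. An \emph{ancient
mean curvature flow} is a smooth map $F\colon M\times(-\infty,0)\to\R^{n+1}$
whose slices $F_t=F(\cdot,t)$ are immersions and satisfy
$\partial_tF=\vec H$. We call it \emph{proper} if its restriction to
$M\times[a,b]$ is a proper map for all $a<b<0$.
\end{definition}

We write $\nabla$ and $\Delta$ for the gradient and Laplacian of the metric
induced by $F_t$, and put $\square=\partial_t-\Delta$. Since $\vec H=\Delta F$,
the flow equation reads $\square F=0$. Hence, for every affine function
$u=\langle F,w\rangle+\beta$ of the position,
\begin{equation}\label{basic}
\square u=0,\qquad \nabla u=w^\top,\qquad \square|F|^2=-2|\nabla F|^2=-2n,
\end{equation}
where $w^\top$ is the tangential part of $w$.

\begin{remark}\label{rem_proper}
Suppose only that each $F_t$ is proper. If $|\vec H|\le A(1+|F|)$ on each
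$M\times[a,b]$, with $A$ depending on $a$ and $b$, then Gronwall's inequality
shows that the flow is proper. This includes all compact flows, and the flows
generated by proper minimal hypersurfaces, translators and shrinkers.

For general flows, the Claim in the proof of \cite[Lemma 2]{cm} obtains
properness by asserting, from the triangle inequality, that
$t\mapsto\dist(F_t(E),B)$ is continuous for a closed set $E\subseteq M$ and a
ball $B$. The flow equation is not used there, and without it the assertion
fails for noncompact $E$. Indeed, $G_t(s)=(s-ts^2,\,ts)$ is a smooth family of
proper embeddings $\R\to\R^2$ with $G_0(s)=(s,0)$, yet $G_t(1/t)=(0,1)$ for all
$t\ne0$. See \cite[Remark 1.2]{peachey} for similar behaviour of curve
shortening flows when tangential motion is allowed.
\end{remark}

\section{Main results}

The following are Theorems 3 and 5 of \cite{cm}, with properness as in
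Definition \ref{def}.

\begin{theorem}[Wedge Theorem]\label{thm_wedge}
If $H_1,H_2\subseteq\R^{n+1}$ are halfspaces with nonparallel boundaries, then no
proper ancient mean curvature flow satisfies $F_t(M)\subseteq H_1\cap H_2$ for
all $t<0$.
\end{theorem}

\begin{theorem}[Convex Hulls of Sets of Reach]\label{thm_hull}
Let $F$ be a proper ancient mean curvature flow, and let
$\mathcal R=\bigcup_{t<0}F_t(M)$. Then $\conv(\mathcal R)$ is a hyperplane, a
slab, a halfspace or $\R^{n+1}$.
\end{theorem}

Here a slab or halfspace may contain or omit each of its boundary hyperplanes.
The corollaries in \cite{cm} on spacetime tracks and on compact convex flows
follow from these theorems as they do there.

\begin{remark}
The codimension enters the proof of Theorem \ref{thm_wedge} only through the
lower bound \eqref{angle}. With one logarithm for each halfspace, the same proof
shows that a proper ancient flow of $n$-manifolds in $\R^{n+k}$ cannot stay in
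halfspaces with unit normals $w_1,\dots,w_m$ if $\sum_i|w_i^\top|^2$ has a
positive lower bound along the flow. For $m=2$ this contains
\cite[Theorem C]{mss}. For $k+1$ linearly independent normals the bound is
automatic, because they cannot all lie in a $k$-dimensional normal space and the
Grassmannian is compact.
\end{remark}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm_wedge}]
Suppose that such a flow exists. Let $w_i$ be the inward unit normal of $H_i$,
and choose constants $\beta_i$ so that $u_i=\langle F,w_i\rangle+\beta_i\ge1$
along the flow. The largest eigenvalue of $w_1\otimes w_1+w_2\otimes w_2$ is
$1+|\langle w_1,w_2\rangle|$. So at any point of the flow, with unit normal $\nu$,
\begin{equation}\label{angle}
|w_1^\top|^2+|w_2^\top|^2
=2-\langle w_1,\nu\rangle^2-\langle w_2,\nu\rangle^2
\ge 1-|\langle w_1,w_2\rangle|\eqqcolon c>0 .
\end{equation}

For $0<\eps\le1$, define on $M\times(-\infty,-1]$
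\[
f_\eps=\log u_1+\log u_2+\eps\,(|F|^2-t).
\]
All three terms are nonnegative, so $u_i\le e^{f_\eps}$. By \eqref{basic} and
\eqref{angle},
\begin{equation}\label{key}
\square f_\eps
=\frac{|w_1^\top|^2}{u_1^2}+\frac{|w_2^\top|^2}{u_2^2}-(2n+1)\eps
\ \ge\ c\,e^{-2f_\eps}-(2n+1)\eps .
\end{equation}

On each sublevel set of $f_\eps$ both $|F|$ and $|t|$ are bounded. By properness
these sets are compact, so $f_\eps$ attains its minimum. Fix $x_0\in M$. The
minimum value is at most $C\coloneqq f_1(x_0,-1)$, which does not depend on
$\eps$. At a minimum point we have $\Delta f_\eps\ge0$ and $\partial_tf_\eps\le0$,
also if it lies at $t=-1$. Thus \eqref{key} gives
\[
0\ \ge\ c\,e^{-2C}-(2n+1)\eps ,
\]
which is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_hull}]
Put $K=\conv(\mathcal R)$. Its closure is the intersection of the closed
halfspaces containing $\mathcal R$, and by Theorem \ref{thm_wedge} these have
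parallel boundaries. So $\overline K$ is a hyperplane, a closed slab, a closed
halfspace or $\R^{n+1}$.

To pass from $\overline K$ to $K$, recall that a convex set contains the
relative interior of its closure. It therefore suffices to show that if $K$
meets a boundary hyperplane $P$ of the slab or halfspace $\overline K$, then
$P\subseteq K$. As $\mathcal R$ lies on one side of $P$, in this case
$\mathcal R$ itself meets $P$, say at time $t_0$. The function $u=\dist(F,P)$
is affine in $F$, so it is a nonnegative solution of $\square u=0$ with a zero
at time $t_0$. By the strong maximum principle it vanishes on all of the
connected slice $M\times\{t_0\}$. Then $F_{t_0}\colon M\to P$ is a proper local
diffeomorphism, so its image is open and closed in $P$. Hence
$P=F_{t_0}(M)\subseteq K$.
\end{proof}

\section{Appendix}

The proofs above are complete for proper flows. Here we show that the same
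function also handles two classes of flows of which only the slices are assumed
proper. Let $\mu_t$ be the area measure that $F_t$ induces on $M$.

\begin{proposition}
Let $F$ be an ancient mean curvature flow with each $F_t$ proper. The conclusions
of Theorems \ref{thm_wedge} and \ref{thm_hull} hold for $F$ if either
\begin{enumerate}[(i)]
\item $n=1$, or
\item for every ball $B$, the function $t\mapsto\mu_t(F_t^{-1}(B))$ is locally
integrable on $(-\infty,0)$, as it is for flows of bounded entropy.
\end{enumerate}
\end{proposition}

\begin{proof}
The proof of Theorem \ref{thm_hull} used only Theorem \ref{thm_wedge} and the
properness of one slice. So suppose that $F$ lies in a wedge, and keep the
notation from the proof of Theorem \ref{thm_wedge}. Put $\Lambda=C+1$, fix
$\eps\in(0,1]$ with $(2n+1)\eps<ce^{-2\Lambda}$, and write $f=f_\eps$ and
$a=-\Lambda/\eps<-1$. By \eqref{key} and the definition of $f$,
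\begin{equation}\label{three}
\square f>0\ \text{ on }\{f\le\Lambda\},\qquad
f(\cdot,a)\ge\Lambda,\qquad f(x_0,-1)\le\Lambda-1 .
\end{equation}

\emph{Case (i).} A compact flow is proper, so let $M=\R$. For $k>|x_0|$ and
$x\in[-k,k]$, let $d_\pm(x,t)$ be the length at time $t$ of the arc from $x$ to
$\pm k$. Then $|\nabla d_\pm|=1$ and $\Delta d_\pm=0$, and $\partial_td_\pm\le0$
since the flow shortens every arc. Therefore
\[
h=\Lambda e^{t-a}\bigl(e^{-d_+}+e^{-d_-}\bigr)
\]
satisfies $\square h\ge0$, and $h\ge\Lambda$ when $x=\pm k$ and $t\ge a$. Both
ends of the proper curve $F_{-1}$ have infinite length, so $h(x_0,-1)<1$ for
large $k$. The minimum of $f+h$ on $[-k,k]\times[a,-1]$ is then less than
$\Lambda$, so it is attained at a point with $|x|<k$, $t>a$ and $f<\Lambda$.
There $\square(f+h)\le0$, contradicting \eqref{three}.

\emph{Case (ii).} We follow Brakke's localized area estimate (see \cite{ecker}).
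Let $s=\max(\Lambda-f,0)$ and $\zeta=s^3$. Then $\zeta$ is $C^2$, and
\[
\square\zeta=-3s^2\,\square f-6s|\nabla f|^2\le0 .
\]
Moreover $\zeta(\cdot,t)$ is supported in the compact set $F_t^{-1}(B)$, where
$B$ is the closed ball of radius $\sqrt{\Lambda/\eps}$ about the origin. Write
$d\mu_t=\theta\,d\mu_{-1}$, so that $\partial_t\theta=-|\vec H|^2\theta$, and set
\[
g=\partial_t(\zeta\theta)=\bigl(\partial_t\zeta-|\vec H|^2\zeta\bigr)\theta .
\]
For each $t$ and each $x$, respectively,
\[
\int_M g\,d\mu_{-1}\le\int_M\Delta\zeta\,d\mu_t=0,
\qquad
\int_a^{-1}g\,dt=\zeta(x,-1).
\]
On $F^{-1}(B)$ we have $|\partial_tf|\le A(1+|\vec H|)$ for a constant $A$, whence
\[
\partial_t\zeta-|\vec H|^2\zeta
\le 3As^2(1+|\vec H|)-s^3|\vec H|^2
\le 3A\Lambda^2+\tfrac94A^2\Lambda .
\]
Outside $F^{-1}(B)$ the function $g$ vanishes. By (ii), the positive part of $g$
is therefore integrable on $M\times[a,-1]$, and the order of integration may be
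exchanged. This gives $\int_M\zeta(\cdot,-1)\,d\mu_{-1}\le0$, which is impossible
since $\zeta\ge0$ is continuous and $\zeta(x_0,-1)\ge1$.
\end{proof}

\end{document}
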